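# Exact curve counting of given word length is #P-hard in higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every punctured surface of genus at least two, with the standard generators, we construct a mapping class group orbit whose count by word length agrees, along an arithmetic progression, with a count of points on modular hyperbolas. We deduce that this count has no formula in terms of totient functions and that it is #P-hard to compute. Chas's conjecture, recently settled for the once-punctured torus, therefore does not extend to general surfaces.

## 1 Introduction

Let $\Sigma$ be an oriented surface of genus $g$ with $n\ge1$ punctures. The group
$$\pi_1(\Sigma)=\langle \mathtt a_i,\mathtt b_i,\mathtt c_j\mid [\mathtt a_1,\mathtt b_1]\cdots[\mathtt a_g,\mathtt b_g]\,\mathtt c_1\cdots\mathtt c_n\rangle$$
is free on the *standard generators* $\mathtt a_1,\mathtt b_1,\dots,\mathtt a_g,\mathtt b_g,\mathtt c_1,\dots,\mathtt c_{n-1}$. Curves are closed, unoriented and taken up to free homotopy. We write $\ell$ for the cyclically reduced word length in these generators and $\mathrm{Mod}(\Sigma)$ for the mapping class group. For a curve $\gamma$, set
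$$N_\gamma(L):=\#\{\alpha\in\mathrm{Mod}(\Sigma)\cdot\gamma\mid\ell(\alpha)=L\}.$$

On the once-punctured torus, Baroni, Fisac and Liu [BFL26] proved that $N_\gamma$ is eventually a periodic function plus a finite sum of shifts of the functions
$$\varphi_{P,Q}(L)=\#\{(x,y)\in\mathbb Z_{\ge1}^2\mid Px+Qy=L,\ \gcd(x,y)=1\}.$$
This settled a conjecture of Chas [Cha16], who also proposed that the totient pattern extends to general surfaces.

We give her proposal a broad meaning. A function $F$ is *of totient type* if, for all large $L$,
$$F(L)=f_0(L)+\sum_{i=1}^{k}\ \sum_{d\mid L-K_i}\epsilon_i(d)\,f_i\Big(\frac{L-K_i}{d}\Big),\tag{1}$$
where the $f_i$ are quasi-polynomials, the $K_i$ are integers, and the $\epsilon_i$ are arbitrary bounded functions. By Möbius inversion, this covers the formula of [BFL26] and its analogues with any number of jointly coprime variables. It also covers Jordan totients and divisor sums.

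Define
$$H(L):=\#\{(b,c)\in\mathbb Z^2\mid 0<b,c<L/2,\ \ bc\equiv1\ (\mathrm{mod}\ L)\}.$$

**Theorem 1.1.** *Suppose that $g\ge2$ and $n\ge 1$, or that $g=1$ and $n\ge3$. There is a filling curve $\gamma$ on $\Sigma$ with the following properties.*

1. *There are $B\in\mathbb Z_{\ge1}$, $K\in\mathbb Z$ and $m\in\mathbb Q_{>0}$ such that, for every odd $L\ge3$,*
$$N_\gamma(BL+K)=m\,\big(H(L)-1\big).$$
2. *The function $N_\gamma$ is not of totient type.*
3. *Computing $N_\gamma(L)$ from the binary expansion of $L$ is #P-hard under randomized polynomial-time Turing reductions.*

In Part 3, the surface, the generators and the curve are fixed, and $L$ is the only input. For a fixed curve on the once-punctured torus, the formula of [BFL26] can be evaluated in polynomial time once a bounded number of integers have been factored. A formula of any shape with this property for our curve would reduce every problem in #P to factoring, and so would collapse the polynomial hierarchy.

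**Example.** Some values of the function in Part 1 are:

| $L$ | 11 | 13 | 15 | 17 | 19 | 21 | 23 | 25 |
|---|---|---|---|---|---|---|---|---|
| $H(L)-1$ | 2 | 0 | 1 | 4 | 2 | 1 | 6 | 0 |

The proof rests on two propositions. For the first, fix a complete hyperbolic metric of finite area on $\Sigma$. An *arc* is a simple geodesic with both ends in punctures, and an *arc system* is a set of disjoint arcs. Let $E$ be an arc system that cuts $\Sigma$ into ideal polygons, its *faces*. A *corner* of $E$ is the sector at a puncture between two consecutive ends of $E$. The *profile* $\sigma(\eta)$ of an arc system $\eta$ consists of the following numbers:

- for each corner $c$ of $E$, the number $\nu_c$ of ends of $\eta$ strictly inside $c$;
- for each $e\in E$, the number $\kappa_e$, which is $1$ if $e\in\eta$ and $0$ otherwise.

Only finitely many profiles occur. We write $i(\cdot,\cdot)$ for the geometric intersection number, with $i(e,\eta)=0$ when $e\in\eta$.

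**Proposition 1.2.** *Let $(w_e)_{e\in E}$ be positive integers. There are a curve $\gamma$, an integer $B\ge1$, and an integer-valued function $\lambda$ on profiles, injective modulo $B$, such that every arc system $\eta$ satisfies*
$$i(\gamma,\eta)=B\sum_{e\in E}w_e\,i(e,\eta)+\lambda(\sigma(\eta)).$$

A residue class of lengths thus selects a single profile. In Section 3 we find a profile that leads to $H$.

The second proposition says that the error term $\mathcal E(L):=4H(L)-\varphi(L)$, where $\varphi$ is Euler's totient, can evaluate sums with exponentially many terms. Let $\tau$ be the divisor function, and put
$$G(t):=\sum_{s\ge1\text{ odd}}\frac{\tau(s^2)}{s^2}\cos(2\pi st).$$

**Proposition 1.3.** *There is a randomized algorithm that takes rational numbers $t_1,\dots,t_r$, with $r\ge 0$, and an integer $u\ge r$, and runs in time polynomial in $u$ and the sizes of the $t_i$. With probability tending to $1$ as $u\to\infty$, it returns distinct odd primes $p_0,\dots,p_v$, with $v\ge u$, whose product $M$ satisfies*
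$$-\frac{\pi^2\,\mathcal E(M^2)}{2^{v+4}M}=\frac1{2^r}\sum_{I\subseteq\{1,\dots,r\}}G\Big(\sum_{i\in I}t_i\Big)+O(2^{-u/3}).$$
*The probability bound and the implied constant do not depend on $r$ or the $t_i$.*

Theorem 1.1 concerns one specially constructed non-simple type. It leaves open whether simple curves have a good formula. The construction also does not cover closed surfaces, punctured spheres or the twice-punctured torus.

### Related work

Mirzakhani [Mir08, Mir16] found the asymptotic number of curves of a given type and bounded hyperbolic length. The analogue for word length is due to Erlandsson [Erl19] and Erlandsson, Parlier and Souto [EPS20]. Exact formulas on the once-punctured torus appear in [Cha16, FL24, BFL26], and Jugé [Jug15] found a totient formula for a related count of braids on three strands. Karnauhova and Liebscher [KL17] ruled out gcd formulas for the number of components of certain meanders. Their result concerns individual multicurves and not counts by length.

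Turning an arc into a closed curve by winding around its ends is a device used by Bell [Bel20]. Here we vary the directions of winding in order to record the profile. The link between $H$ and Kloosterman sums is classical; see Shparlinski's survey [Shp12]. Encoding subset sums by square roots to a composite modulus goes back to Manders and Adleman [MA78]. For computational complexity as an obstruction to enumeration formulas, see [Pak18].

## 2 Winding around punctures

A *tour* is a cyclic sequence $e_1,J_1,\dots,e_k,J_k$. Each $e_j$ is an oriented arc of $E$, truncated at small horocycles. Each *turn* $J_j$ is a locally injective path along a horocycle, from the end of $e_j$ to the start of $e_{j+1}$, that goes at least five times around the puncture. A turn may be clockwise or counterclockwise. A tour defines a curve that does not depend on the horocycles.

Given an arc system $\eta$, we take the horocycles so small that they bound disjoint embedded cusp neighbourhoods meeting $E\cup\eta$ only in its ends. Let $|J|_\eta$ be the number of times the turn $J$ meets $\eta$, where the endpoints of $J$ have weight $1/2$. This number depends only on $J$ and $\sigma(\eta)$. Call an index $j$ *even-handed* if $J_{j-1}$ and $J_j$ have the same sense of rotation.

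**Lemma 2.1.** *If $\gamma$ is defined by a tour, then every arc system $\eta$ satisfies*
$$i(\gamma,\eta)=\sum_j i(e_j,\eta)+\sum_j|J_j|_\eta-\sum_{j\text{ even-handed}}\kappa_{e_j}.$$

*Proof.* Lift the tour to a bi-infinite path $\tilde\gamma$ in $\mathbb H^2$. Let $\xi_j$ be the centre of the horocycle containing $\tilde J_j$, so that the geodesic $\tilde e_j$ joins $\xi_{j-1}$ to $\xi_j$. By *coordinates at $\xi_j$* we mean the upper half-plane with $\xi_j=\infty$ and with stabilizer generated by $z\mapsto z+1$. In these coordinates $|\xi_{j+1}-\xi_{j-1}|\ge5$. A lift of an arc that does not end at $\infty$ is a half-circle of diameter at most $1$, since it does not cross its translates.

We claim that $|\xi_i-\xi_{j+1}|\le1$ in coordinates at $\xi_j$, for all $i>j$. We induct on $i-j$, the case $i=j+1$ being trivial. For $i>j+1$, the induction hypothesis gives $|\xi_i-\xi_j|\ge4$ in coordinates at $\xi_{j+1}$. So a translate of the vertical line $\tilde e_{j+1}$ by $\pm1$ separates $\xi_i$ from $\xi_j$. In coordinates at $\xi_j$, that translate is a half-circle of diameter at most $1$ with an endpoint at $\xi_{j+1}$, and $\xi_i$ lies under it. This proves the claim. Symmetrically, $|\xi_i-\xi_{j-1}|\le1$ for all $i<j$.

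Thus the geodesics $\tilde e_i$ with $i\le j$ and those with $i>j$ lie in two vertical strips at distance at least $3$. Let $\tilde d$ be a lift of an arc of $\eta$. It meets a turn only if it ends at the centre of that turn. Hence, if $\tilde d$ does not end at $\xi_j$, then it misses $\tilde J_j$ and cannot meet $\tilde\gamma$ both before and after $\tilde J_j$.

Suppose that $\tilde d$ meets $\tilde\gamma$ at two times. Every turn that meets the intervening subpath is then centred at an endpoint of $\tilde d$. Three consecutive centres are distinct, so there are at most two such turns.

- If there are none, both points lie on one $\tilde e_j$, which equals $\tilde d$.
- If there is one, then in coordinates at its centre the line $\tilde d$ is vertical, and it must equal one of the two adjacent arcs.
- If there are two, then $\tilde d$ is the arc between them.

In every case both points lie on a single segment $\tilde e_j\subset\tilde d$. So $\tilde\gamma$ meets $\tilde d$ either not at all, or in one transverse point, or in one such segment.

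In the last case, $\tilde\gamma$ arrives and leaves on the same side of $\tilde d$ exactly when $j$ is even-handed. We can then perturb the segment to have no crossing, and otherwise to have exactly one. The perturbed tour forms no bigon with $\eta$, so it realizes $i(\gamma,\eta)$. The two endpoints of each such segment contribute $1$ to $\sum|J_j|_\eta$, which gives the formula. ∎

*Proof of Proposition 1.2.* Let $D_p$ be the number of ends of $\eta$ at the puncture $p$. It is a function of the profile. Adding a full round to a turn at $p$ adds $D_p$ to the intersection number.

An *excursion* along an end of $e\in E$ runs along $e$, makes five full rounds at the other end, and comes back. We use three kinds of detour, each inserted into a counterclockwise turn. We add full rounds as needed so that the result is a tour. Up to a fixed integer combination of the $D_p$, Lemma 2.1 gives their effects as follows.

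**(a)** Make an excursion along $e$ with clockwise rounds, and resume the turn. Neither new traversal is even-handed, so this adds $2i(e,\eta)$.

**(b)** Do the same with counterclockwise rounds. Both traversals are even-handed, so this adds $2i(e,\eta)-2\kappa_e$.

**(c)** Let the corner $c$ run counterclockwise from an end of $e$ to an end of $e'$. Make an excursion along $e'$, turn clockwise back across $c$, make an excursion along $e$, and resume turning counterclockwise. The corner is crossed two more times, which adds $2\nu_c+\kappa_e+\kappa_{e'}$. Each excursion lies between turns of opposite senses, so it has exactly one even-handed traversal. In total, this adds $2i(e,\eta)+2i(e',\eta)+2\nu_c$.

The graph $E$ is connected. Start with a tour that visits every puncture, has only counterclockwise turns, and traverses each arc an even number of times. Its intersection number with $\eta$ has the form $\sum m_e\,i(e,\eta)+\lambda_0(\sigma)$, with all $m_e$ even.

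List the entries of the profile as $\sigma_1,\sigma_2,\dots$. For each $j$, insert $A^j$ copies of the detour (b) or (c) that belongs to $\sigma_j$, where $A$ is a positive integer. The intersection number becomes
$$\sum_e m'_e\,i(e,\eta)+\lambda_1(\sigma)+\sum_pk_pD_p,\qquad \lambda_1(\sigma)=\lambda_0(\sigma)+\sum_j\pm2A^j\sigma_j,$$
with fixed signs, even $m'_e$ and integers $k_p$. There are finitely many profiles, so $\lambda_1$ is injective when $A$ is large.

Choose $B$ even and so large that $\lambda_1$ is injective modulo $B$ and $Bw_e\ge m'_e$ for all $e$. Insert detours (a) until each $i(e,\eta)$ has coefficient $Bw_e$. Finally, add full rounds until every $k_p$ is divisible by $B$. Then $\lambda=\lambda_1+\sum k_pD_p$ has the required properties. ∎

## 3 Counting

Let $\delta$ be the arc system dual to the standard generators, so that $\ell(\alpha)=i(\alpha,\delta)$. It consists of loops $\alpha_i,\beta_i$ at the last puncture and arcs $\zeta_j$ from there to the other punctures. The cyclic order of the ends at the last puncture is
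$$(\alpha_1\beta_1\alpha_1\beta_1)\cdots(\alpha_g\beta_g\alpha_g\beta_g)\,\zeta_1\cdots\zeta_{n-1}.\tag{2}$$
We call each bracket a *handle*. Any system with this pattern has the same ribbon graph as $\delta$, and its complement is a disc. So the pattern characterizes the orbit $\mathrm{Mod}(\Sigma)\cdot\delta$, whose members we call *standard*.

**Lemma 3.1.** *Let $\gamma,B,\lambda$ be as in Proposition 1.2. Then $\gamma$ is filling, and there is $m\in\mathbb Q_{>0}$ such that, for every profile $\sigma_0$ and every integer $k$,*
$$N_\gamma\big(Bk+\lambda(\sigma_0)\big)=m\cdot\#\Big\{\eta\text{ standard}\ \Big|\ \sigma(\eta)=\sigma_0,\ \sum_ew_e\,i(e,\eta)=k\Big\}.$$

*Proof.* Only finitely many arc systems have bounded intersection with $E$, so the same holds with $\gamma$ in place of $E$. Since $\mathrm{Stab}(\delta)$ is finite, so is $\mathrm{Stab}(\gamma)$. In particular, no Dehn twist fixes $\gamma$, and $\gamma$ is filling.

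Count the mapping classes $f$ with $i(f\gamma,\delta)=i(\gamma,f^{-1}\delta)=L$ in two ways. This gives
$$N_\gamma(L)=\frac{|\mathrm{Stab}(\delta)|}{|\mathrm{Stab}(\gamma)|}\,\#\{\eta\text{ standard}\mid i(\gamma,\eta)=L\}.$$
Now use that $\lambda$ is injective modulo $B$. ∎

### 3.1 The profile

Take a square with corners SW, SE, NE, NW, and glue it to a torus with one vertex $p$. Let $h$ and $v$ be the horizontal and vertical sides, and let $d$ be the diagonal from NW to SE. Place a second vertex $q$ above $d$, and join it to NW, NE, SE by edges $e_1,e_2,e_3$, respectively. There are four triangles, and we mark one corner in each.

| Face | Marked corner | Adjacent sides | Opposite side | Number of ends |
|---|---|---|---|---|
| $T_0$ | SW | $h,\ v$ | $d$ | 3 |
| $T_1$ | NE | $h,\ e_2$ | $e_1$ | 1 |
| $T_2$ | NE | $v,\ e_2$ | $e_3$ | 1 |
| $T_3$ | $q$ | $e_1,\ e_3$ | $d$ | 1 |

We add $2g+n-4\ge1$ *extra edges* to this ribbon graph. Their half-edges at $p$ are inserted into the SE corner of $T_0$, in the following counterclockwise order.

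- If $n\ge2$, insert $\zeta_2\cdots\zeta_{n-1}\prod_{i=2}^g\alpha_i\beta_i\alpha_i\beta_i$. Each $\zeta_j$ ends at a new vertex of degree one.
- If $n=1$, insert $\beta_2\beta_2\prod_{i=3}^g\alpha_i\beta_i\alpha_i\beta_i$. Then delete the vertex $q$ and place its half-edges, in the order $e_2e_1e_3$, between the two ends of $\beta_2$.

There are still four faces, and the marked corners are unchanged. A chain of extra sides replaces the SE corner of $T_0$. When $n=1$, a side $\beta_2$ also replaces the corner of $T_2$ at $q$. The graph has $n$ vertices, and Euler's formula shows that it has genus $g$. Removing the vertices gives $\Sigma$, with an arc system $E$ whose faces are ideal polygons.

Let $\sigma_0$ be the following profile. The system contains every extra edge and none of the six original edges. The numbers of ends in the marked corners are those in the table, and all other corners contain no ends.

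Suppose that $\eta$ has this profile, and write $|e|=i(e,\eta)$. No arc of $\eta$ crosses an extra edge. In each face, an end in the marked corner must therefore continue to the opposite side. It separates the two adjacent sides, so every other segment in the face joins an adjacent side to the opposite side. Hence
$$|d|=|h|+|v|+3,\quad |e_1|=|h|+|e_2|+1,\quad |e_3|=|v|+|e_2|+1,\quad |d|=|e_1|+|e_3|+1.$$
These equations force $|e_2|=0$. With $x=|h|$ and $y=|v|$, we get
$$|e_1|=x+1,\qquad |e_3|=y+1,\qquad |d|=x+y+3.\tag{3}$$

For any integers $x,y\ge0$, these segments and the extra edges form an embedded one-manifold $\eta(x,y)$, unique up to isotopy. It may have closed components. It forms no bigon or half-bigon with $E$. So whenever it is isotopic to an arc system, that system has profile $\sigma_0$ and satisfies (3).

**Lemma 3.2.** *Put $X=x+3$ and $Y=y+3$. Then $\eta(x,y)$ is a standard arc system if and only if $Y$ has an inverse modulo $X+Y$ in the interval $(0,(X+Y)/2)$.*

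*Proof.* Number the crossings with $d$ by $0,\dots,x+y+2$, starting from NW.

Below $d$, the first $y$ points are joined to the left side, the next three to SW, and the last $x$ to the bottom. Let $s_j$ be the end joined to the point $y+j$, for $j=0,1,2$.

Above $d$, the first $x$ points are joined to the top, the next three to the marked corners of $T_1,T_3,T_2$ in this order, and the last $y$ to the right side. Let $t_j$ be the end joined to the point $x+j$.

Follow a strand upwards from the point $i$. It next crosses $d$ at $i+Y$ if $i<x$, and at $i-X$ if $i\ge x+3$. Both rules are restrictions of the rotation $i\mapsto i+Y$ of $\mathbb Z/(X+Y)$. This rotation also sends
$$x+j\ \longmapsto\ j-3\ \longmapsto\ y+j\qquad(j=0,1,2).$$
Label the residue $j-3$ by $j$, and let $\rho$ be the first-return permutation of these three residues. The arc that starts at $s_j$ then ends at $t_{\rho(j)}$.

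The counterclockwise order of the ends of $\eta(x,y)$ at $p$ is
$$s_2\,s_1\,s_0\,W\,t_0\,t_2,\qquad W=\begin{cases}\zeta_2\cdots\zeta_{n-1}\prod_{i\ge2}\alpha_i\beta_i\alpha_i\beta_i&\text{if }n\ge2,\\[2pt] \beta_2\,t_1\,\beta_2\prod_{i\ge3}\alpha_i\beta_i\alpha_i\beta_i&\text{if }n=1.\end{cases}$$
The word $W$ is non-empty. We claim that $\eta(x,y)$ is standard exactly when $\rho(0)=1$.

Suppose that it is standard. If $n\ge2$, the loops ending at $t_0$ and $t_2$ are linked with no extra loop, so together they form a handle. Its four ends are consecutive and avoid $W$, so they are $t_0t_2s_2s_1$. Hence $s_0$ is joined to $t_1$. If $n=1$, the loop $\beta_2$ is linked only with the arc ending at $t_1$, so these two form a handle. The other end of that arc is therefore an $s_j$ adjacent to $\beta_2$, which must be $s_0$.

Conversely, suppose that $\rho(0)=1$. Two consecutive residues then lie in one orbit, so the rotation is transitive. Thus there are no closed components, and $\rho$ is the cycle $0\mapsto1\mapsto2\mapsto0$. It follows that $t_0t_2s_2s_1$ is a handle. If $n\ge2$, the arc from $s_0$ ends at $q$ and plays the role of $\zeta_1$. If $n=1$, then $s_0\beta_2t_1\beta_2$ is a handle. In both cases we obtain the pattern (2), which proves the claim.

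Finally, let the rotation be transitive, and let $\bar Y$ be the least positive inverse of $Y$. From $-3$, the rotation reaches $-2$ after $\bar Y$ steps and $-1$ after $2\bar Y\bmod(X+Y)$ steps. So $\rho(0)=1$ exactly when $2\bar Y<X+Y$. ∎

### 3.2 Proof of Theorem 1.1(1)

Apply Proposition 1.2 with $w_v=4$ and all other weights equal to $1$. By (3),
$$\sum_ew_e\,i(e,\eta(x,y))=3x+6y+5=3(X+2Y)-22.$$
By Lemma 3.1, and after renaming the constants, it suffices to show that exactly $H(L)-1$ pairs $X,Y\ge3$ with $X+2Y=L$ satisfy the condition of Lemma 3.2.

We have $\gcd(Y,X+Y)=\gcd(Y,L)$. When this equals $1$, choose $0<k<Y$ with $kX\equiv-1\pmod Y$. For either modulus $R\in\{X+Y,L\}$, the least positive inverse of $Y$ modulo $R$ is $(1+kR)/Y$. It is less than $R/2$ exactly when $R(Y-2k)>2$, that is, when $Y>2k$. This condition is the same for both moduli.

We are therefore counting the integers $3\le Y\le(L-3)/2$ that have an inverse modulo $L$ in $(0,L/2)$. For odd $L\ge5$, the remaining integers in $(0,L/2)$ are $1$, $2$ and $(L-1)/2$. Their inverses are $1$, $(L+1)/2$ and $L-2$, so only the first contributes to $H(L)$. For $L=3$ there are no pairs and $H(3)=1$. ∎

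## 4 Kloosterman sums

Write $\mathbf e(t)=e^{2\pi it}$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and let $\bar b$ denote a modular inverse. The Kloosterman sum is
$$S(h,k;L)=\sum_{b\in(\mathbb Z/L)^\times}\mathbf e\big((hb+k\bar b)/L\big).$$

Let $\psi$ be the $1$-periodic function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. For odd $L\ge3$, expanding $4H(L)=\sum_b(1+\psi(b/L))(1+\psi(\bar b/L))$ gives
$$\mathcal E(L)=\sum_{b\in(\mathbb Z/L)^\times}\psi(b/L)\,\psi(\bar b/L).$$
At these points, the Fourier sum $\frac4\pi\sum_{h\le L^2,\ h\text{ odd}}h^{-1}\sin(2\pi ht)$ differs from $\psi(t)$ by $O(1/(L^2\|2t\|))=O(1/L)$. Therefore
$$\mathcal E(L)=\frac8{\pi^2}\sum_{\substack{1\le h,k\le L^2\\ h,k\text{ odd}}}\frac{S(h,-k;L)-S(h,k;L)}{hk}+O(1).\tag{4}$$

We use two known results.

**Square moduli** (see [IK04, Chapter 12]). Let $M=p_0\cdots p_v$ be odd and squarefree, and let $c_j$ be the inverse of $(M/p_j)^2$ modulo $p_j^2$. The Chinese remainder theorem gives
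$$S(h,k;M^2)=\prod_jS(c_jh,c_jk;p_j^2).$$
For an odd prime $p\nmid hk$, Salié's formula is
$$S(h,k;p^2)=p\sum_{y^2\equiv hk\ (\mathrm{mod}\ p^2)}\mathbf e(2y/p^2).$$
If $p$ divides exactly one of $h$ and $k$, then $S(h,k;p^2)=0$. If it divides both, we use the trivial bound $p^2$.

Put $\theta_j=2c_j/p_j^2$. Then $\sum_j\theta_j\equiv2/M^2\pmod1$. For $hk=s^2$ coprime to $M$, the formulas above give
$$S(h,k;M^2)=2^{v+1}M\prod_{j=0}^v\cos(2\pi s\theta_j).\tag{5}$$

**Primes in progressions.** There is an absolute integer $C$ with the following property. For every $q\ge3$ there is a non-principal real character $\chi_q$ modulo $q$ such that
$$\#\{p\le x\mid p\equiv a\ (\mathrm{mod}\ q)\}\ge\frac{x}{2\varphi(q)\log x}\qquad\text{whenever }x\ge q^C\text{ and }\chi_q(a)=-1.\tag{6}$$
This unconditional form of Linnik's theorem follows from [TZ21, Corollary 1.4]. One takes $\chi_q$ to be the exceptional character if there is one, and any non-principal real character otherwise.

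### 4.1 Proof of Proposition 1.3

We may assume that $u$ is large. All random primes below are found by sampling integers and testing them for primality.

**Step 1.** Choose distinct primes $p_1,\dots,p_u$ between $2^u$ and $2^{u+1}$, and let $Z$ be their product.

**Step 2.** Put $v=u+\lceil40\log Z\rceil$. Choose $p_{u+1},\dots,p_v$ independently and uniformly among the primes up to $x=(4Z^2)^C$. With probability tending to $1$, they are distinct, exceed $2^{u+1}$, and satisfy:

> $(*)$ Every non-square integer $D$ with $|D|\le Z^2$ is a quadratic non-residue modulo some $p_j$.

Indeed, the Kronecker symbol $(\frac{4D}{\cdot})$ is a non-principal real character modulo $q=4|D|$. It and $\chi_q$ both equal $-1$ on at least a quarter of the units. There are at most $2x/\log x$ primes up to $x$, so by (6) each chosen prime works for $D$ with probability at least $1/16$. Hence $(*)$ fails with probability at most $2Z^2(15/16)^{40\log Z}\le2Z^{-1/2}$.

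**Step 3.** Put $M_0=p_1\cdots p_v$, and set $t_j=0$ for $r<j\le v$. Choose a uniformly random unit modulo $M_0$. We lift it to a class $a$ modulo $M_0^2$ such that any prime $p_0\equiv a$ gives
$$\|\theta_j-t_j/2\|\le1/p_j\qquad(1\le j\le v).\tag{7}$$
To find the lift, note that multiplying $a$ by $1+kp_j$ modulo $p_j^2$ multiplies $c_j$ by $1-2kp_j$. This changes $\theta_j$ by $-4kc_j/p_j$, so a suitable $k$ is found by solving a linear congruence.

Real characters modulo $M_0^2$ factor through $M_0$. So $\chi_{M_0^2}(a)=-1$ with probability $1/2$. In that case, by (6), a proportion $\gg1/\log M_0$ of the integers up to $M_0^{2C}$ in the class $a$ are primes larger than $M_0^2$. Polynomially many trials, each with a new $a$ and a random integer in its class, find such a prime $p_0$ with probability tending to $1$.

All the primes exceed $2^u$. We have $v=O(u^2)$ and $\log M=O(u^4)$, and the running time is polynomial.

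**Step 4.** Take $L=M^2$ in (4), and divide by $2^{v+1}M$. We split the pairs $(h,k)$ into three sets.

*Pairs with $d=\gcd(hk,M)>1$.* The sums $S(h,\pm k;L)$ vanish unless $d$ divides both $h$ and $k$. In that case they have absolute value at most $2^{v+1}Md$. These pairs contribute
$$\ll(\log L)^2\sum_{d\mid M,\ d>1}\frac1d\ll v\,2^{-u}(\log L)^2.$$

*Pairs coprime to $M$ with $\max(h,k)>Z$.* Here $|S(h,\pm k;L)|\le2^{v+1}M$, and the sum vanishes unless $\pm hk$ is a quadratic residue modulo each of $p_1,\dots,p_u$. For fixed $k$ and a fixed sign, this confines $h$ to at most $2^{-u}Z$ classes modulo $Z$. The sum of $1/h$ over such $h\in(Z,L^2]$ is $O(2^{-u}\log L)$. By symmetry, these pairs contribute $O(2^{-u}(\log L)^2)$.

*Pairs coprime to $M$ with $h,k\le Z$.* By $(*)$, only the terms $S(h,k;L)$ with $hk=s^2$ survive, and (5) evaluates them. Every odd $s\le2^u$ is coprime to $M$ and has $s^2\le Z$, so it occurs exactly $\tau(s^2)$ times. Larger values of $s$ contribute $O\big(\sum_{s>2^u}\tau(s^2)s^{-2}\big)=O(2^{-u/2})$.

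Altogether,
$$-\frac{\pi^2\mathcal E(M^2)}{2^{v+4}M}=\sum_{\substack{s\le2^u\\ s\text{ odd}}}\frac{\tau(s^2)}{s^2}\prod_{j=0}^v\cos(2\pi s\theta_j)+O(2^{-u/3}).$$
By (7) and $\sum\theta_j\equiv2/M^2$, the product differs by $O(sv2^{-u})$ from
$$\cos\Big(\pi s\sum_{j=1}^rt_j\Big)\prod_{j=1}^r\cos(\pi st_j)=\mathrm{Re}\prod_{j=1}^r\frac{1+\mathbf e(st_j)}2=\frac1{2^r}\sum_I\cos\Big(2\pi s\sum_{i\in I}t_i\Big).$$
Making this replacement and extending the sum to all odd $s$ costs $O(v2^{-u/2})$. ∎

### 4.2 Proof of Theorem 1.1(2)

Weil's bound for Kloosterman sums gives $\mathcal E(L)=O(L^{1/2+\varepsilon})$ for odd $L$; see [Shp12, Section 3.1]. Proposition 1.3 with $r=0$ gives $|\mathcal E(L)|\ge\sqrt L$ for infinitely many odd $L$. We show that a formula of totient type cannot satisfy both.

Suppose that $N_\gamma$ has the form (1). Use Part 1 and $\varphi(L)=L\sum_{d\mid L}\mu(d)/d$, and expand in powers of $L$. For large odd $L$ we obtain
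$$\mathcal E(L)=\sum_{j=0}^{D}L^jR_j(L),\qquad R_j(L)=O(L^\varepsilon).$$
In (1), a positive power of $L$ inside a divisor sum always comes with at least one factor $1/d$. So for $j\ge1$ we have $R_j=\sum_{d\ge1}R_{j,d}$, where $R_{j,d}$ is periodic and bounded by $O(1/d)$. Moreover, $R_{j,d}(L)$ vanishes unless $d$ divides one of finitely many fixed integer linear functions $\Lambda_i(L)$ of positive slope.

Suppose that $D\ge1$. The upper bound on $\mathcal E$ shows that $R_D(L)\to0$ along the odd integers. Fix an odd $L_0$ with all $\Lambda_i(L_0)>0$, and put $A=\max_i\Lambda_i(L_0)$. Take $d_0\ge A$, and let $P$ be an even common period of the $R_{D,d}$ with $d\le d_0$. On the progression $L=L_0+Pt$, these terms add up to $R_D(L_0)$.

The congruence $\Lambda_i(L_0+Pt)\equiv0\pmod d$ is solvable only if the gcd of $d$ and the coefficient of $t$ divides $\Lambda_i(L_0)$. It therefore has at most $AT/d+1$ solutions with $1\le t\le T$. So the average absolute value of the terms with $d>d_0$ over this range is $O(A/d_0)+o(1)$ as $T\to\infty$. The average of $R_D$ tends to zero, and hence $R_D(L_0)=O(A/d_0)$. Since $d_0$ was arbitrary, $R_D(L_0)=0$.

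Thus $R_D$ vanishes on all large odd integers. By descending induction, so does every $R_j$ with $j\ge1$. This gives $\mathcal E(L)=O(L^\varepsilon)$, contradicting the lower bound. ∎

## 5 Reduction

We reduce from the following problem, which is #P-complete [Sim77]. Given positive integers $a_1,\dots,a_r,b$ in binary, count the sets $I\subseteq\{1,\dots,r\}$ for which $a_I:=\sum_{i\in I}a_i$ equals $b$.

We detect this equality with a second difference of $G$. For an odd prime $Q$, put $\varepsilon=Q^{-8}$ and
$$\Delta(t):=2G(t)-G(t+\varepsilon)-G(t-\varepsilon)=4\sum_{s\text{ odd}}\tau(s^2)\,\frac{\sin^2(\pi\varepsilon s)}{s^2}\cos(2\pi st).$$

**Lemma 5.1.** *We have $\Delta(0)\gg\varepsilon$. For every integer $a$ not divisible by $Q$,*
$$\Delta(a/Q)\ll\varepsilon\,(\log Q)^3/Q.$$
*The implied constants are absolute.*

*Proof.* At $t=0$ all terms are non-negative, and those with $1/(4\varepsilon)\le s\le1/(2\varepsilon)$ give the lower bound.

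The identity $\sum\tau(s^2)s^{-z}=\zeta(z)^3/\zeta(2z)$ gives
$$A(x):=\sum_{\substack{s\le x\\ s\text{ odd}}}\tau(s^2)\,\mathbf e(as/Q)=\sum_{\substack{j^2k_1k_2k_3\le x\\ j,k_1,k_2,k_3\text{ odd}}}\mu(j)\,\mathbf e(aj^2k_1k_2k_3/Q).$$
Fix $j$ and the two smaller of the $k_i$, breaking ties by index. There are $O\big(\sum_j(x/j^2)^{2/3}\log2x\big)=O(x^{3/4})$ choices. The sum over the largest $k_i$ is a geometric progression, and it is $O(Q)$ unless $Q$ divides one of the fixed variables. The total number of terms in which $Q$ divides some variable is $O(x(\log2x)^2/Q)$. Hence
$$A(x)\ll Qx^{3/4}+x(\log2x)^2/Q.$$

The function $f(x)=x^{-2}\sin^2(\pi\varepsilon x)$ satisfies $f'(x)\ll\min(\varepsilon^3,\varepsilon x^{-2})$. Apply partial summation up to $x=\varepsilon^{-2}$. The boundary term and the remaining tail are $O(\varepsilon^{3/2})$, because $\tau(s^2)\ll s^{1/4}$. The integral is
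$$\ll\int_1^{\varepsilon^{-2}}|A(x)f'(x)|\,dx\ll Q\varepsilon^{5/4}+\varepsilon(\log Q)^3/Q.$$
Since $Q\varepsilon^{5/4}=\varepsilon/Q$, the lemma follows. ∎

*Proof of Theorem 1.1(3).* Assume that we have an oracle for $N_\gamma$. By Part 1, it computes $H$ at odd arguments. Proposition 1.3 returns $M$ together with its factorization, so one oracle call determines $\mathcal E(M^2)=4H(M^2)-\varphi(M^2)$.

Given $a_1,\dots,a_r,b$, put $Q_0=\max\{4^r,\ b+\sum a_i,\ C_0\}$, where $C_0$ is a large absolute constant. Choose a prime $Q\in(Q_0,2Q_0]$. Then $|a_I-b|<Q$ for all $I$, and Lemma 5.1 gives
$$\frac1{\Delta(0)}\sum_I\Delta\Big(\frac{a_I-b}Q\Big)=\#\{I\mid a_I=b\}+O\Big(\frac{2^r(\log Q)^3}{Q}\Big).\tag{8}$$

We evaluate the left-hand side using Proposition 1.3 with $u=\lceil30\log_2Q\rceil$.

The numerator is a combination of the three sums $\sum_IG(t+a_I/Q)$, with $t=-b/Q$ and $t=-b/Q\pm\varepsilon$. Each is the difference between the sums over subsets attached to the lists
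$$(a_1/Q,\dots,a_r/Q,\,t)\qquad\text{and}\qquad(a_1/Q,\dots,a_r/Q).$$
So four oracle calls give the numerator with error $O(2^rQ^{-10})$. Two more calls, for the empty list and the list $(\varepsilon)$, give $\Delta(0)=2G(0)-2G(\varepsilon)$ with error $O(Q^{-10})$.

Since $\Delta(0)\gg Q^{-8}$, we obtain the quotient in (8) with error $O(2^rQ^{-2})$. If $C_0$ is large enough, the total error is less than $1/2$, and all the random steps succeed with probability at least $2/3$. Rounding then gives $\#\{I\mid a_I=b\}$. Every step takes time polynomial in the size of the input. ∎

## References

[Bel20] N. Bell, *Counting arcs on hyperbolic surfaces*, arXiv:2011.13969.

[BFL26] F. Baroni, D. Fisac and M. Liu, *Exact curve counting of given word length on the once-punctured torus*, arXiv:2609.01382.

[Cha16] M. Chas, *Non-Abelian number theory and the structure of curves on surfaces*, arXiv:1608.02846.

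[EPS20] V. Erlandsson, H. Parlier and J. Souto, *Counting curves, and the stable length of currents*, J. Eur. Math. Soc. 22 (2020).

[Erl19] V. Erlandsson, *A remark on the word length in surface groups*, Trans. Amer. Math. Soc. 372 (2019).

[FL24] D. Fisac and M. Liu, *Single self-intersection words on the once-punctured torus and their counting*, arXiv:2404.09372.

[IK04] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[Jug15] V. Jugé, *Curve diagrams, laminations, and the geometric complexity of braids*, arXiv:1503.00752.

[KL17] A. Karnauhova and S. Liebscher, *Connected components of meanders: I. Bi-rainbow meanders*, Discrete Contin. Dyn. Syst. 37 (2017).

[MA78] K. Manders and L. Adleman, *NP-complete decision problems for binary quadratics*, J. Comput. System Sci. 16 (1978).

[Mir08] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).

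[Mir16] M. Mirzakhani, *Counting mapping class group orbits on hyperbolic surfaces*, arXiv:1601.03342.

[Pak18] I. Pak, *Complexity problems in enumerative combinatorics*, Proc. ICM 2018.

[Shp12] I. E. Shparlinski, *Modular hyperbolas*, Jpn. J. Math. 7 (2012); arXiv:1103.2879.

[Sim77] J. Simon, *On the difference between one and many*, Proc. ICALP 1977.

[TZ21] J. Thorner and A. Zaman, *Refinements to the prime number theorem for arithmetic progressions*, arXiv:2108.10878.
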